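# The Recursive Elias Transform: Optimal Extraction and Universal Coding in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias's procedure extracts exactly fair bits from $N$ tosses of an unknown coin with the least possible loss, and arithmetic coding compresses the tosses with the least possible regret. In the known implementations of both, the number of bit operations per symbol grows with $N$. Peres's recursion avoids arithmetic but loses a power of $N$. We show that optimality costs only a constant number of bit operations per symbol. On a multitape Turing machine, in worst-case linear time, a type class can be mapped injectively into an interval of integers, and back, wasting a fraction of the interval smaller than any prescribed power of $1/N$. The construction applies Elias's procedure recursively, with the number of fair bits already produced treated as part of the type. For every fixed finite-state model, it gives a linear-time code within $2+o(1)$ bits of the minimax regret, and a linear-time exact extractor that, for Markov sources, is within $2+1/N$ bits of the best possible yield. For a coin, the extractor makes one pass with polylogarithmic memory.

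## 1 Introduction

Three classical procedures turn $N$ tosses of a coin of unknown bias $\theta$ into exactly fair bits. Von Neumann's [1] does a bounded amount of work per toss and loses a fixed fraction of the entropy. Elias's [2] loses $\frac12\log N+O(1)$ bits, which is optimal, but it needs the rank of the input among the strings of the same weight. Ryabko and Matchikina [3] (see also [4]) compute this rank in $O(N\log^3N\log\log N)$ bit operations, and faster integer multiplication, including the recent algorithm of [5], lowers the exponent of the logarithm without removing it. Peres's recursion [6] takes $O(N\log N)$ bit operations, and its loss is polynomial: $N^{0.694\ldots+o(1)}$ for a fair coin [7].

Coding presents the same choice. Enumerative coding [8] needs the same rank. The Krichevsky–Trofimov mixture [9] is within a constant of Shtarkov's minimax regret [10], but an arithmetic coder realises it by handling numbers of about $\log N$ bits at every symbol. Ryabko's fast codes [11] also have a cost per symbol that grows as the redundancy decreases. Garivier [12] recently turned Peres's recursion into a bijection. Its residual gives a code with no arithmetic and regret $O(N^{0.793}\log N)$, and he asks for a fast residual coder near the optimal length. For the reverse task of sampling from a type class in linear bit complexity, Bodini and Durand [13] exceed the entropy by a factor $1+O(1/\log N)$, on a machine with random access.

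This paper shows that the choice between cost and loss is not forced. The starting point is the partition of a type class into cubes used in [12]. Two cubes of the same weight and dimension have the same probability under every bias, so they can be exchanged for a fair bit exactly as $01$ and $10$ can. Peres's recursion leaves most of these exchanges unused. If they are made at every level, a block of length $n$ leaves a residual of $O(\log n)$ bits, and the costs of the levels form a convergent series. The contributions are three.

1. *Almost perfect ranking in linear time* (Sections 2–4). For every $P\ge\log N$, the strings of length $N$ and weight $w$ receive distinct integers below $(1+2^{-P})\binom Nw$, and every integer below $(1-2^{-P})\binom Nw$ is used. The map and its inverse take $O(N+P^{C})$ steps for an absolute constant $C$ (Theorem 8). The same holds for the type classes of every fixed finite-state model (Theorem 10).
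2. *Exact extraction* (Section 5). In linear time, a type class $\mathcal C$ yields at least $\log|\mathcal C|-2-1/N$ exactly fair bits on average (Theorem 11). Up to the term $1/N$, this is the guarantee of Elias's procedure.
3. *Universal coding* (Section 6). In linear time, every fixed finite-state model has a prefix code within $2+o(1)$ bits of its minimax regret on every string (Theorem 13). Another linear-time code pays $O(J\log^2(2N/J))$ bits over the empirical entropy of every partition into $J$ pieces (Theorem 14). The corresponding bound in [12] is $O(N^{0.793}(J^{0.208}+\log N))$.

| Method, for a coin | Bit operations | Loss or regret |
|---|---|---|
| von Neumann [1] | $O(N)$ | $\Theta(N)$ |
| Peres [6], code G [12] | $O(N\log N)$ | $O(N^{0.793}\log N)$ |
| Elias, enumerative coding [3, 4] | $O(N\log^{3}N\log\log N)$ | $\frac12\log N+O(1)$ |
| Theorems 11 and 13 | $O(N)$ | $\frac12\log N+O(1)$ |

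Several ingredients have precedents.

- Pătraşcu [14] carries a short label and a "spill" up a tree and sets the other bits aside, using tables on a word RAM. His ranges are padded, whereas exact fairness requires every word to occur.
- The pair (weight, number of output bits) is the state of the sequential Elias extractor of Blume-Kohout, Croke and Gottesman [15], which consults digits of binomial coefficients at every symbol.
- Immink [16] introduced floating-point counts in enumerative coding.
- An index that changes only in its leading bits is familiar from asymmetric numeral systems [17].

The linear bound on bit operations is, to our knowledge, new for both tasks.

*Notation.* Logarithms are to base 2, $h$ is the binary entropy, and $[m]=\{0,\dots,m-1\}$. The weight of a binary string is its number of ones. *Time* is the number of steps of a deterministic Turing machine with a fixed number of one-dimensional tapes. There is no random access and no unit-cost arithmetic, and the construction of all tables is counted. The length $N$ is given in advance. We use freely that a counter can be run at constant amortised cost, and that merge sort orders $M$ records of $b$ bits in time $O(Mb\log M)$.

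## 2 A Reversible Transform With Short Residuals

### 2.1 One Level

We define finite sets $\mathcal R_\ell$ of *labels*. Each label $r$ has a weight $w(r)$ and a dimension $f(r)$. At level zero, $\mathcal R_0=\{0,1\}$, $w(r)=r$ and $f(r)=0$.

Let $\ell\ge1$. For each pair of integers $(a,f)$, list in lexicographic order the pairs $(r',r'')\in\mathcal R_{\ell-1}^2$ with
$$w(r')+w(r'')=a,\qquad f(r')+f(r'')=f .$$
Cut this list into consecutive groups, with one group of size $2^j$ for each nonzero binary digit of its length, in decreasing order of $j$. Each group is a label $r=(a,f,j)\in\mathcal R_\ell$, with $w(r)=a$ and $f(r)=f+j$. A pair $(r',r'')$ is then equivalent to its label $r$ together with $j$ *new bits*, its position in the group.

At level one, the pairs $01$ and $10$ form a group and give von Neumann's bit. At level two, the six strings of weight two have two labels: one of dimension 1 for $0011,1100$, and one of dimension 2 for the other four.

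### 2.2 Iteration

Let $V_\ell=\{(r,y):r\in\mathcal R_\ell,\ y\in\{0,1\}^{f(r)}\}$, and give $(r,y)$ the weight $w(r)$.

**Lemma 1.** *There is a weight-preserving bijection from $\{0,1\}^{2^\ell}$ onto $V_\ell$. At most $(2^\ell+1)^2$ labels of $\mathcal R_\ell$ have any given weight, and a label of level $\ell\ge1$ has $j\le6\ell$.*

*Proof.* Send $((r',y'),(r'',y''))\in V_{\ell-1}^2$ to the label of $(r',r'')$ and the string formed by $y'$, $y''$ and the new bits. The label and the last $j$ bits determine $(r',r'')$, hence the lengths of $y'$ and $y''$. This is therefore a bijection onto $V_\ell$, and the first claim follows by induction. It implies $f+j\le2^\ell$ for every label, which gives the second claim. Finally $2^j\le|\mathcal R_{\ell-1}|^2\le(2^{\ell-1}+1)^6\le2^{6\ell}$. ∎

Thus labels of level $\ell\ge 1$ have $O(\ell)$ bits.

### 2.3 Cost

The rule of level $\ell$ is a table of at most $2^{6\ell}$ entries. A Turing machine cannot consult it cheaply once, but it can consult it cheaply many times, by the standard device of sorting.

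**Lemma 2 (Batched lookup).** *Let a table have $M\ge2$ entries, with keys and values of $O(b)$ bits, where $b\ge\log M$. Given $m$ queries, one can list, in the order of the queries, the entry with the largest key not exceeding each query, in time $O((m+M)b\log M)$.*

*Proof.* Treat the queries in groups of $M$. Tag each query with its position in its group, and sort the group together with a copy of the table. Answer all its queries in one scan, then sort the answers by tag. ∎

**Proposition 3.** *Let $n=2^d$ and $V=V_d$. For every $m$ there is a weight-preserving bijection from $\{0,1\}^{mn}$ onto $V^m$ that is computed and inverted in time $O(mn+n^7)$.*

*Proof.* For $\ell=1,\dots,d$, replace the consecutive pairs of labels of level $\ell-1$ by their labels of level $\ell$, and push the new bits on a single stack. This leaves labels $r_1,\dots,r_m$ and $\sum_if(r_i)$ bits. Cut these bits into consecutive strings $y_i$ of lengths $f(r_i)$, and output $((r_i,y_i))_i$. The bits of $y_i$ need not come from the $i$-th block.

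Conversely, start from any element of $V^m$ and concatenate the $y_i$. Go through the levels and the labels in the reverse order, popping $j$ bits for a label $(a,f,j)$ and recovering its pair. Since $f(r)=f(r')+f(r'')+j$, the stack holds exactly the number of bits requested. The two maps are inverse to each other.

The table of level $\ell$ is built by sorting the pairs on $(a,f)$, in time $O(2^{6\ell}\ell^2)$. By Lemma 2, the total time in either direction is
$$O\Big(\sum_{\ell=1}^d\big(mn2^{-\ell}+2^{6\ell}\big)\ell^2\Big)=O(mn+n^7).\qquad∎$$

The tables are too large for the recursion to be run up to $n=N$. We stop at a polylogarithmic $n$ and join the blocks by approximate counting.

## 3 Numberings

### 3.1 Standard Bounds

**Definition 4.** A *numbering* of a finite set $S$ with *bounds* $(B,U)$, two nonnegative integers, is an injection $\rho:S\to[U]$ whose image contains $[B]$. An element is *regular* if its *index* $\rho(x)$ is less than $B$. The numbering has *error at most $\eta$* if
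$$B\ge(1-\eta)|S|,\qquad U\le(1+\eta)|S|.$$

The bound $U$ serves for coding and the bound $B$ for extraction.

Fix an integer $p\ge10$ and put $\delta=2^{-p}$. Each nonempty set $S$ to be numbered comes with a fixed *estimate* $\tilde c$ of its size $c$. This is an $O(p)$-bit integer times a power of two, with $|\tilde c/c-1|\le\delta$. Define
$$e(S)=\max\{0,\lfloor\log\tilde c\rfloor-p\},\qquad g(S)=\max\{0,e(S)-2p-2\}.$$
For $4\delta\le\varepsilon\le\frac12$, the *standard bounds of tolerance $\varepsilon$* are
$$B=2^e\big\lceil(1-\varepsilon)\tilde c\,2^{-e}\big\rceil,\qquad U=2^e\big\lfloor(1+\varepsilon)\tilde c\,2^{-e}\big\rfloor,\qquad e=e(S).$$
They satisfy $U2^{-e}\le2^{p+2}$.

**Lemma 5 (Rounding).** *Let a numbering of $S$ have bounds $(B^*,U^*)$ and error at most $\varepsilon-4\delta$. Then the standard bounds of tolerance $\varepsilon$ satisfy $B\le B^*$ and $U\ge U^*$. The same map is thus a numbering with these bounds, and its error is then at most $\varepsilon+2\delta$.*

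*Proof.* If $e=0$, then $(1-\varepsilon)\tilde c\le B^*$ and $(1+\varepsilon)\tilde c\ge U^*$. Rounding preserves these inequalities because $B^*$ and $U^*$ are integers. If $e>0$, then $2^e\le\delta\tilde c$, so that
$$B\le(1-\varepsilon+\delta)\tilde c\le(1-\varepsilon+2\delta)c\le B^*,\qquad U\ge(1+\varepsilon-\delta)\tilde c\ge(1+\varepsilon-3\delta)c\ge U^* .$$
In both cases $B\ge(1-\varepsilon)(1-\delta)c$ and $U\le(1+\varepsilon)(1+\delta)c$, which gives the error. ∎

### 3.2 Products

When the bounds are $(b2^e,u2^e)$, write an index as $z2^e+y$ with $y\in[2^e]$. Call $z$ its *head* and $y$ its *tail*. Regularity depends on the head only.

**Lemma 6.** *Let $S,S'$ have numberings with bounds $(b2^e,u2^e)$ and $(b'2^{e'},u'2^{e'})$, and errors at most $\eta\le1$ and $\eta'$. Put*
$$\pi(z,z')=\begin{cases}zb'+z'&z<b,\ z'<b',\\ bb'+z(u'-b')+z'-b'&z<b,\ z'\ge b',\\ zu'+z'&z\ge b.\end{cases}$$
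*Then $\pi(z,z')2^{e+e'}+y'2^e+y$ numbers $S\times S'$ with bounds $(bb'2^{e+e'},uu'2^{e+e'})$ and error at most $\eta+2\eta'$. A pair is regular exactly when both its components are.*

*Proof.* The three cases map bijectively onto the integers of $[0,bb')$, $[bb',bu')$ and $[bu',uu')$. Moreover $(1+\eta)(1+\eta')\le1+\eta+2\eta'$ and $(1-\eta)(1-\eta')\ge1-\eta-\eta'$. ∎

Only the heads are multiplied. The tails are concatenated.

### 3.3 Unions

Let $S$ be the disjoint union of pieces $S_0,\dots,S_{k-1}$, where $16k\delta\le1$. Suppose that each piece has a numbering with error at most $\eta\le1$ and bounds
$$(B_i,U_i)=(b_i2^{e_i},u_i2^{e_i}),\qquad u_i\le2^{2p+4}.$$
Empty pieces have $U_i=0$. Let $\sigma=0$ if $4\delta\tilde c<1$, and otherwise let $\sigma$ be the power of two in $(4\delta\tilde c,8\delta\tilde c]$. Call a piece *large* if $U_i>\sigma$ and *small* otherwise.

Lay out the following intervals consecutively, starting from zero:

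1. the ranges $[0,B_i)$ of the large pieces, in the order of $i$;
2. the ranges $[B_i,U_i)$ of the large pieces, in the same order;
3. $k$ slots of length $\sigma$, the $i$-th of which receives the range $[0,U_i)$ if $S_i$ is small.

An element of $S_i$ gets the translate of its index in this layout.

**Lemma 7.** *This is a numbering of $S$ with error at most $\eta+16k\delta$, whose regular elements are the regular elements of the large pieces. Moreover:*

*(a) every piece with $|S_i|\le\delta|S|$ is small;*

*(b) the bounds of the large pieces, the number $\sigma$, and hence all translations, are multiples of $2^{g(S)}$, with quotients of $O(p)$ bits.*

*Proof.* The bounds are $B^*=\sum_{\text{large}}B_i$ and $U^*=\sum_{\text{large}}U_i+k\sigma$. We have $\sigma\le16\delta c$, and the small pieces contain at most $k\sigma$ elements in all. Hence $B^*\ge(1-\eta)(1-16k\delta)c$ and $U^*\le(1+\eta+16k\delta)c$, which gives the error.

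If $|S_i|\le\delta c$, then $U_i\le2\delta c\le4\delta\tilde c$. So either $U_i<\sigma$, or $\sigma=0$ and the integer $U_i$ is zero. This proves (a).

A large piece has $U_i>4\delta\tilde c$, whether or not $\sigma=0$. Hence $2^{e_i}>2^{-3p-2}\tilde c$, and $e_i\ge g(S)$. Likewise $\sigma$ is zero or a power of two exceeding $4\delta\tilde c$, so it is a multiple of $2^{g(S)}$. Finally $U^*\le3c\le2^{g(S)+3p+5}$. ∎

By (a), the layout can be computed from any list that contains the pieces of size greater than $\delta|S|$. The other pieces need not be examined.

## 4 Numbering a Type Class in Linear Time

**Theorem 8.** *There are a constant $C$ and two multitape Turing machines with the following property. For all integers $N\ge1$, $P\ge\max(1,\log N)$ and $0\le w\le N$, the binary strings of length $N$ and weight $w$ have a numbering $\rho$ of error at most $2^{-P}$ such that:*

*(i) the first machine computes $(w,\rho(x))$ from $(N,P,x)$, and the second computes $x$ from $(N,P,w,\rho(x))$, each in time $O(N+P^C)$;*

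*(ii) the bounds are $(b2^e,u2^e)$, where $b,u,e$ have $O(P)$ bits and are computed from $(N,P,w)$ in time $O(P^C)$;*

*(iii) the first machine reads $x$ once, writes $\rho(x)$ starting from the least significant bit, and uses $O(P^C)$ work cells.*

The time is linear for $P=O(\log N)$, and indeed for $P\le N^{1/C}$. The proof occupies Sections 4.1–4.3.

### 4.1 The Construction

We may assume that $P$ exceeds a suitable absolute constant. Put $p=4P$.

For $L\le2^p$, an estimate of $\binom Lw$ is computable in time polynomial in $p$. Indeed, $m!$ can be computed exactly for $m\le2p$. For $m>2p$, Stirling's series for $\ln m!$, cut after $p$ terms, has error below $2^{-2p}$. Logarithms and exponentials are computable in polynomial time [18]. We fix one such algorithm, so that the estimate is a function of $(L,w,p)$.

A *short operation* is the evaluation of an estimate or an arithmetic operation on $O(p)$-bit integers. Let $A$ be an absolute constant such that a short operation takes time $O(p^A)$. Let $n$ be the least power of two with $n\ge p^{2A+1}$, and put $\mu=(n+1)^2$. Then
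$$\sqrt{np}\ \text{ short operations take time } O(n).\tag{1}$$
Since $P$ is large, $n\le2^p$ and
$$72\mu(N+1)\delta\le2^{-P}.\tag{2}$$

*Items.* Cut $x$ into $\lfloor N/n\rfloor$ blocks of length $n$ and fewer than $n$ final letters. Apply Proposition 3 to successive batches of $n^6$ blocks, the last batch possibly shorter. This is a weight-preserving bijection from strings onto sequences of $T$ *items*. An item is an element of $V$, of length $n$, or a final letter, of length $1$.

By Lemma 1, the set $V(a)$ of elements of $V$ of weight $a$ has size $\binom na$. It is the union of at most $\mu$ cubes $\{r\}\times\{0,1\}^{f(r)}$, each numbered by $y$ with error zero. Lemma 7, followed by Lemma 5 with tolerance $20\mu\delta$, numbers $V(a)$ with standard bounds and error at most $22\mu\delta$. A letter of given weight has index $0$ and bounds $(1,1)$.

*Sequences of items.* Let $L_t$ be the total length of the first $t$ items. Let $S_t(w)$ be the set of their possible values of total weight $w$, so that $|S_t(w)|=\binom{L_t}w$. We number $S_t(w)$, by induction on $t$, with the standard bounds of tolerance
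$$\varepsilon_t=70\mu(t+1)\delta .$$
The set $S_0(0)$ is a singleton. The set $S_{t+1}(w)$ is the disjoint union, over the weight $a$ of the last item, of the products of $S_t(w-a)$ with the set of items of weight $a$. Number each product by Lemma 6 and their union by Lemma 7. The error is at most
$$\varepsilon_t+2\delta+44\mu\delta+16(n+1)\delta\le\varepsilon_{t+1}-4\delta,$$
so Lemma 5 completes the induction. The final error is at most $\varepsilon_T+2\delta$, which is at most $2^{-P}$ by (2). The final bounds are standard, which proves (ii).

### 4.2 Cost

*Indices of items.* For each batch, tabulate the translation of every label, divided by $2^{g(V(a))}$, where $a$ is its weight. There are $O(n^3)$ entries of $O(p)$ bits, built with $O(n^3)$ short operations. By Lemma 2, fetching them costs $O(p\log n)=O(n)$ per item and $O(n^4)$ per batch. Adding the translation to $y$ costs $O(n)$.

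Conversely, the cubes of $V(a)$ start at distinct multiples of $2^g$, where $g=g(V(a))$. The cube containing an index $I$ is therefore found by Lemma 2 with the query $(a,\lfloor I/2^g\rfloor)$. Together with Proposition 3, the passage between $x$ and the weights and indices of its items takes time $O(N+n^7)$ in either direction.

*Few pieces are large.* Suppose that item $t+1$ is a block. For a uniform element of $S_{t+1}(w)$, its weight $a$ is hypergeometric with mean $nw/L_{t+1}$. Hoeffding's inequality for sampling without replacement [19] gives
$$\mathbb P\big\{|a-nw/L_{t+1}|>\sqrt{np}\big\}\le2\mathrm e^{-2p}\le\delta .$$
By Lemma 7(a), only $O(\sqrt{np})$ values of $a$ can give a large piece. By (1), the layout of $S_{t+1}(w)$ is computed in time $O(n)$. The same is true when the item is a letter, since there are then two pieces.

*One step.* For the given input, let $w_t$ be the weight of the first $t$ items and $I_t$ their index. Put $e_t=e(S_t(w_t))$ and $g_t=g(S_t(w_t))$. Appending a letter never decreases the size of the class, and the estimates have relative error at most $\delta$. Hence
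$$e_s\ge e_t-1\qquad(s\ge t).\tag{3}$$

We store an index $I$ with a *cut* at some position $k$. Its $k$ low bits lie on a stack, the most significant on top, and $\lfloor I/2^k\rfloor$ lies on another tape. Moving the cut by one position takes constant time. Starting from $I_t$ cut at $e_t$, the machine proceeds as follows.

1. It pushes the $e'$ bits of the tail of the next item and combines the two heads by $\pi$. This gives the index in the product, cut at $e_t+e'$.
2. It moves the cut to $g_{t+1}$.
3. It computes the layout and adds the appropriate translation. By Lemma 7(b), this involves only the part above the cut.
4. It moves the cut to $e_{t+1}$.

The upper bound of the product is at least $2^{e_t+e'}$ and at most $2|S_{t+1}(w_{t+1})|\le2^{g_{t+1}+O(p)}$. So step 2 moves the cut down by at most $O(p)$ positions, and the part above the cut always has $O(p)$ bits. Step 2 moves the cut up by at most $(e_{t+1}-e_t)^+$ positions, and step 4 by at most $2p+2$.

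A step thus takes time $O(n+(e_{t+1}-e_t)^+)$. There are at most $N/n+n$ steps. By (3), $\sum_t(e_{t+1}-e_t)^+\le e_T+T\le2N$. The total time is $O(N+n^2)$.

The inverse undoes the four operations, for $t=T-1,\dots,0$. From $w_{t+1}$ it computes the layout. The part of $I_{t+1}$ above position $g_{t+1}$ identifies an interval or a slot, hence $a$, the translation and $w_t=w_{t+1}-a$. It then recomputes the bounds of the two factors, moves the cut to $e_t+e'$, inverts $\pi$ by a division, and pops $e'$ bits. The cost is the same. Since $n$ is polynomial in $P$, this proves (i).

### 4.3 Memory

Put $\varphi_t=\max\{0,e_t-2p-3\}$. By (3),
$$e_s\ge g_s\ge\varphi_t\quad(s>t),\qquad\varphi_s\ge\varphi_t-1\quad(s\ge t).\tag{4}$$
After time $t$ the cut never goes below $\varphi_t$. The $\varphi_t$ low bits of $I_t$ are therefore never read or changed again, and they can be moved to the output, leaving $O(p)$ bits on the stack. One letter multiplies the size of the class by at most $N$, so one step adds $O(np)$ bits to the stack. A batch occupies $O(n^7)$ cells. This proves (iii) and completes the proof of Theorem 8. ∎

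**Remark 9 (Changing base).** Take a fixed alphabet of $q$ letters as $\mathcal R_0$, all of weight zero. The construction applies with class sizes $q^L$, with $\mu=O(n^2)$ bounding the number of labels, and with a single piece at each step. A final letter has bounds $(q,q)$. Thus $N$ digits in base $q$ are stored in $\lceil N\log q+2^{1-P}\rceil$ bits, and recovered, in time $O(N+P^C)$. On a word RAM, such a representation, with random access in addition, is due to Dodis, Pătraşcu and Thorup [20].

### 4.4 Finite-State Models

A *finite-state model* consists of an alphabet of $q\ge2$ letters, a finite set of states, an initial state $s_0$, and a rule giving the next state from the current state and letter. Markov chains of order $k$ with a fixed initial context are examples. The *type* $\tau=(N_{s,a})$ of a string counts the occurrences of each letter $a$ in each state $s$. Put $N_s=\sum_aN_{s,a}$, and let $\mathcal C_\tau$ be the class of strings of type $\tau$. The laws of the model, $\prod_{s,a}\theta_{s,a}^{N_{s,a}}$, are constant on each class. From now on the machines and the constants may depend on the model.

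**Theorem 10.** *For every finite-state model and $P\ge\max(1,\log N)$, each nonempty class $\mathcal C_\tau$ has a numbering of error at most $2^{-P}$. The map $x\mapsto(\tau,\rho(x))$, its inverse and the bounds are computable in time $O(N+P^C)$.*

*Proof.* We use the decomposition by last exits of [21], applied to extraction in [22]. View each pair $(s,a)$ as $N_{s,a}$ parallel edges from $s$ to the next state. The final state $s_*$ is determined by $\tau$ through the flow equations
$$\mathrm{out}(s)-\mathrm{in}(s)=\mathbf 1\{s=s_0\}-\mathbf 1\{s=s_*\}.\tag{5}$$

Let $x^{(s)}$ list the letters emitted in state $s$. Let $\tau$ satisfy (5). A family of words $(x^{(s)})$ with the counts $\tau$ comes from a string if and only if the last letters of the nonempty words $x^{(s)}$, $s\ne s_*$, form a tree directed towards $s_*$.

- Necessity holds because each last exit leads to a state whose last visit comes later.
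- For sufficiency, walk from $s_0$, reading each word in order. By (5) the walk can stop only at $s_*$, and the unused edges are then balanced at every state. No exit of $s_*$ is unused. A state with no unused exit has no unused entry, so its children in the tree have used their last exits, hence all their exits. By induction, every edge is used.

Consequently $\mathcal C_\tau$ is a disjoint union, over a bounded number of trees $\mathcal T$, of products of sets of words with prescribed letter counts. These words are the $x^{(s)}$, with the last letter $\mathcal T(s)$ removed when $s\ne s_*$. In particular,
$$|\mathcal C_\tau|=\prod_s\frac{N_s!}{\prod_aN_{s,a}!}\ \sum_{\mathcal T}\ \prod_{s\ne s_*,\,N_s>0}\frac{N_{s,\mathcal T(s)}}{N_s}.\tag{6}$$

A word with prescribed counts is equivalent to $q-1$ binary strings of prescribed lengths and weights: the $j$-th records which of the letters $\ge j$ equal $j$. All these conversions take linear time, with one tape per word.

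Number each binary string by Theorem 8, with precision $P+O(1)$, and combine the bounded number of factors by Lemma 6. Finally, lay out the ranges $[0,B_{\mathcal T})$ of all trees, followed by the ranges $[B_{\mathcal T},U_{\mathcal T})$. This does not increase the error, and it takes a bounded number of additions of $O(N)$-bit integers. ∎

## 5 Exact Extraction

Call an extractor *exact* for a model if the inputs are partitioned into *fibres*, each contained in a type class and mapped bijectively onto some $\{0,1\}^F$. The fibre plays the part of the residual of [12]. Under every law that is constant on type classes, the output is uniform given the fibre, hence uniform given its length $F$.

**Theorem 11.** *Every finite-state model has an exact extractor that runs in worst-case time $O(N)$ and satisfies, on every nonempty type class,*
$$\log|\mathcal C_\tau|-2-\frac1N\ \le\ \mathbb E[F\mid\tau]\ \le\ \log|\mathcal C_\tau|,$$
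*the mean being over the uniform law on the class. For a coin, the extractor can be made to read its input once and to use $(\log N)^{O(1)}$ work cells.*

*Proof.* Take $P=O(\log N)$ such that $\eta=2^{-P}\le1/(N(N\log q+2))$, and let $I$ be the index of the input. If $I\ge B$, output nothing; such an input is a fibre by itself.

If $I<B$, apply Elias's rule to $[B]$. That is, cut $[B]$ into intervals whose lengths are the powers of two in the binary expansion of $B$, in decreasing order, and output the position of $I$ in its interval. Explicitly, $F$ is the highest position at which $I$ and $B$ differ, and the output is the $F$ low bits of $I$. Every integer of $[B]$ is an index, so each interval is a fibre. Exactness gives the upper bound.

Each interval takes more than half of what remains. For $I$ uniform on $[B]$, the rank of its interval is therefore a positive integer of mean at most 2, and has entropy at most 2 bits. The mean of $F$ is $\log B$ minus this entropy. With $c=|\mathcal C_\tau|$,
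$$\mathbb E[F\mid\tau]\ge(1-\eta)(\log B-2)^+\ge\log c-2-\eta(\log c+2)\ge\log c-2-\frac1N.$$

For one pass, the machine must write bits before it knows whether the input is regular. We therefore change the output on irregular inputs. By Lemmas 5–7, regularity at time $t+1$ implies regularity at time $t$. If $t<T$ is the last regular time, the machine outputs the $\varphi_t$ low bits of $I_t$ and stops.

To check exactness, fix $t$, $w_t$, $\lfloor I_t/2^{\varphi_t}\rfloor$ and all later items. The lower bound $B$ at time $t$ is a multiple of $2^{\varphi_t}$. Hence each of the $2^{\varphi_t}$ values of the low bits comes from exactly one sequence of $t$ items, and this sequence is regular. By (4), these bits do not affect regularity at time $t+1$. The $2^{\varphi_t}$ corresponding inputs thus have the same weight and the same last regular time, and they form a fibre.

Now let the machine, at each regular time $s$, write the bits below position $\varphi_s-1$ that it has not yet written. By (4), these belong to the final output in the irregular case. They also do in the regular case, where $F\ge e_T$. The memory bound is that of Section 4.3, and the change does not decrease $F$. ∎

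Seroussi and Weinberger [23, Theorem 1] show that an extractor whose output is uniform given its length, for all Markov chains of order $k$, has mean length at most $\mathbb E\log|\mathcal C_\tau|$. Theorem 11 is thus within $2+1/N$ bits of the optimum, for every such chain and every $N$. For positive transition probabilities, the estimate of $\mathbb E\log|\mathcal C_\tau|$ recalled in [23] gives
$$\mathbb EF=H(X_1\cdots X_N)-\tfrac12q^k(q-1)\log N+O(1).$$

The numbering can also be used backwards. For a fixed alphabet, the following replaces the multiplicative excess of [13] by an additive constant, without random access.

**Corollary 12.** *A uniform element of a nonempty class $\mathcal C_\tau$ can be sampled exactly in expected time $O(N)$ from at most $\log|\mathcal C_\tau|+2+O(1/N)$ fair bits on average.*

*Proof.* Take $P=\lceil2\log(N+1)\rceil$. Round $U$ up to $U'=u2^e\le(1+2^{-P})U$, with $u$ of $O(P)$ bits. Draw a uniform head in $[u]$, which takes at most $\log u+2$ bits and polynomial time in $P$ on average [24]. Then draw $e$ fair bits for the tail.

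Run the inverse map under a linear clock. Accept its result if it lies in $\mathcal C_\tau$ and has the index drawn, and otherwise start again. The output is uniform. The mean number of rounds is $U'/|\mathcal C_\tau|=1+O(N^{-2})$, and each uses at most $\log U'+2$ bits on average. ∎

## 6 Universal Coding

### 6.1 The Minimax Regret

For a finite-state model, let $\hat{\mathbb P}(x)=\prod_{s,a}(N_{s,a}/N_s)^{N_{s,a}}$ be the maximised likelihood, and let $Z_N=\sum_x\hat{\mathbb P}(x)$. By Kraft's inequality, every prefix code has length at least $-\log\hat{\mathbb P}(x)+\log Z_N$ on some string [10]. For a coin, $\log Z_N=\frac12\log(\pi N/2)+o(1)$.

**Theorem 13.** *Every finite-state model has a prefix code, encoded and decoded in worst-case time $O(N)$, whose length on every string $x$ of length $N\ge2$ is at most*
$$-\log\hat{\mathbb P}(x)+\log Z_N+2+O(1/\log N).$$

*Proof.* Let $Q(\tau)=|\mathcal C_\tau|\hat{\mathbb P}(x)$ for $x\in\mathcal C_\tau$, so that $Z_N=\sum_\tau Q(\tau)$. There may be many more than $N$ types, so we group them.

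Put $\psi(m)=m!\,\mathrm e^m/m^m$ and $\psi(0)=1$. By (6),
$$Q(\tau)=\prod_s\frac{\psi(N_s)}{\prod_a\psi(N_{s,a})}\ \sum_{\mathcal T}\ \prod_{s\ne s_*,\,N_s>0}\frac{N_{s,\mathcal T(s)}}{N_s}.\tag{7}$$
For $m\ge1$, the ratio $\psi(m+1)/\psi(m)=\mathrm e(1+1/m)^{-m}$ lies in $[1,1+1/m]$. Hence $1\le\psi(m')/\psi(m)\le m'/m$ for $1\le m\le m'$.

Let $\zeta=1/\lceil\log N\rceil$. Partition $\{0,\dots,N\}$ into the cell $\{0\}$ and $O(\log^2N)$ cells of the form $[m,(1+\zeta)m]$. A *box* specifies a final state and a cell for each count $N_{s,a}$. Its points are the integer vectors in these cells that sum to $N$ and satisfy (5).

There are $(\log N)^{O(1)}$ boxes. All points of a box have the same support, so by (6) either all or none of them are types of strings. Discard the boxes containing no type. By (7), on each remaining box $Q$ lies between $N^{-O(1)}$ and $1$, and it varies by a factor $1+O(\zeta)$.

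Barvinok's algorithm [25] counts the integer points of a rational polytope of fixed dimension in time polynomial in the length of its description. In polylogarithmic time we can therefore count the points of each box, rank a point lexicographically in its box, and unrank it by binary search.

Approximate $Q$ at one point of each box, normalise, and round down. This gives every type a dyadic length $\lambda_\tau$ of $O(\log N)$ bits, constant on each box, with
$$\sum_\tau\lambda_\tau\le1,\qquad\lambda_\tau\ge2^{-O(\zeta)}Q(\tau)/Z_N .$$
Ordering the types by box and then by rank assigns them disjoint intervals $[G_\tau,G_\tau+\lambda_\tau)\subseteq[0,1)$. In polylogarithmic time, we can compute the interval from $\tau$, and $\tau$ from the first $O(\log N)$ bits of any point of the interval.

Number $\mathcal C_\tau$ by Theorem 10 with $P=\lceil\log N\rceil$, and let $k=\lceil\log(2U/\lambda_\tau)\rceil$. The codeword of $x$ is the $k$-bit expansion of
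$$\lceil2^kG_\tau\rceil+\rho(x).$$
Its dyadic interval lies in the interval of $\tau$, because $(U+1)2^{-k}\le\lambda_\tau$. So the code is prefix-free, and the decoder recovers $\tau$, then $k$ and $\rho(x)$, then $x$. Apart from the numbering, the only operations on long integers are additions, comparisons and shifts. Finally,
$$k\le\log\frac{U}{\lambda_\tau}+2\le\log\frac{|\mathcal C_\tau|\,Z_N}{Q(\tau)}+2+O(\zeta),$$
which is the stated bound. ∎

### 6.2 Concatenations

The next code is a two-part version of partition tree weighting [26]. Its redundancy is of the order known for that method, and the new point is its cost.

**Theorem 14.** *There is a prefix code on $\{0,1\}^N$, encoded and decoded in time $O(N)$, with the following property. For every string and every partition of it into $J$ consecutive nonempty pieces, of lengths $n_i$ and weights $w_i$, its length is at most*
$$\sum_{i=1}^Jn_ih(w_i/n_i)+O\big(J\log^2(2N/J)\big).$$

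*Proof.* Consider the tree obtained by halving the string repeatedly, as evenly as possible. The code describes a pruned subtree, with one flag per node. For a leaf of length $m$ and weight $w$, it writes $w$ in $\lceil\log(m+1)\rceil$ bits. It then writes the index of Theorem 8, with $P=\lceil\log m\rceil+1$, in $\lceil\log U\rceil$ bits. The leaf costs at most $mh(w/m)+\log(m+1)+4$ bits and takes time $O(m)$.

By Theorem 8(ii), the exact cost of a leaf is computable from $(m,w)$ in time polylogarithmic in $m$. A depth-first pass therefore finds the cheapest subtree in time $\sum_d2^d(1+\log\lceil N2^{-d}\rceil)^{O(1)}=O(N)$. It records its decisions in postorder, and a second pass reads them backwards to write the code from the root down.

Compare with the subtree that splits exactly the nodes containing a cut of the partition in their interior. Its leaves refine the partition, so by concavity their empirical entropies sum to at most $\sum_in_ih(w_i/n_i)$. At depth $d\le\lceil\log N\rceil$ it has at most $\min(2^d,2J)$ nodes, each with overhead $O(1+\log\lceil N2^{-d}\rceil)$. The depths $d\le\log J$ contribute $O(J\log(2N/J))$, and the others $O(J\log^2(2N/J))$. ∎

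The Burrows–Wheeler output of a binary string splits into at most $2^k+k$ pieces whose empirical entropies add up to its order-$k$ empirical entropy [12, Section 6.1]. Used as the second stage, this code is therefore within $O(2^k\log^2N)$ bits of that entropy for all $k$ at once. The time of the suffix sort is additional.

## 7 Discussion

*Where the saving comes from.* Two estimates make the time linear. Below the block length, a node of length $m$ is summarised by $O(\log m)$ bits and costs $O(\log^2m)$ steps. Above it, a block of length $n$ is joined to the index by examining about $\sqrt n$ possible weights. The precision affects only the size of the blocks, so it does not enter the cost per symbol.

*What is not claimed.* The theorems are asymptotic. The exponent $C$ is large, and the construction is not proposed as a practical competitor of Peres's recursion or of arithmetic coding. The numbering is not lexicographic, so it does not speed up ordinary radix conversion. The constants in Theorems 10, 11 and 13 depend on the model. The coding question of [12] concerns the residual of Peres's own recursion. Here the optimal length is reached by changing the transform, and that narrower question is not settled.

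*Open problems.* (i) *Memory.* Can linear time and optimal loss be combined with $O(\log N)$ work cells? (ii) *Zero error.* Is there a linear-time bijection from the strings of weight $w$ onto $[\binom Nw]$? Theorem 8 reaches error $2^{-N^{1/C}}$. (iii) *Unbounded order.* Can one linear-time Turing machine code every stationary ergodic source at its entropy rate?
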